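\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\CalH}{\mathcal{H}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Half-integer chains and torsion in Khovanov homology]
{Half-integer chains and torsion\\ in Khovanov homology of thin links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18}
\keywords{Khovanov homology, torsion, homologically thin links, Lee complex}

\begin{abstract}
We give a short proof of Shumakovitch's theorem that the Khovanov homology of a
$\Z_2$H-thin link has no elements of order $2^k$ with $k>1$. By comparing two
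lattices in the rational Lee complex, we show that an odd multiple of a
$2$-primary torsion cycle bounds a chain with half-integer coefficients. The
proof uses no spectral sequences, no reduced homology and no rank formulas. It
also excludes odd torsion, and it needs thinness in two consecutive homological
degrees only.
\end{abstract}
\maketitle

\section{Introduction}
Let $D$ be a diagram of an oriented link $L$. The Khovanov
complex~\cite{Kh-Jones} of $D$ is a bigraded free abelian group $\CalC$ of finite
rank with a differential $d$ of bidegree $(1,0)$. Its homology groups
$\CalH^{i,j}(L)$ are invariants of $L$, and so are the groups $\CalH^{i,j}_R(L)$
with coefficients in a ring $R$. We write $\Z_p$ for $\Z/p\Z$.

\begin{defin}[\cite{Sh-torsion,Sh-thin}]
The link $L$ is {\em $R$H-thin} if all the non-zero groups $\CalH^{i,j}_R(L)$ lie
on two adjacent diagonals, that is, satisfy $2i-j=c\pm1$ for a fixed $c$.
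\end{defin}

By a theorem of Lee~\cite{Lee}, a non-split alternating link is $\Z$H-thin and
has no torsion on the upper diagonal. Such a link is therefore $\Z_p$H-thin for
every prime $p$. Shumakovitch excluded odd torsion for these links
in~\cite{Sh-torsion}, and later settled the case of the prime $2$.

\begin{thm}[Shumakovitch~\cite{Sh-thin}]\label{thm:main}
If $L$ is $\Z_2$H-thin, then no element of $\CalH(L)$ has order $2^k$ with $k>1$.
\end{thm}

We know of two earlier approaches to this theorem. The one in~\cite{Sh-thin}
compares the Bockstein spectral sequence with that of Turner~\cite{Turner}. It
relies on a commutator identity for their first differentials, on an acyclic
differential on $\CalH_{\Z_2}(L)$, and on formulas for the dimensions of
$\CalH_\Q(L)$ and $\CalH_{\Z_2}(L)$ in terms of the Jones polynomial.

The second approach is shorter and passes through reduced homology. Sch\"utz
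pointed out~\cite[Lemma~5.6 and Remark~5.7]{Schuetz} that his study of the
reduced Bar-Natan spectral sequence over $\Z$ recovers the theorem for links
whose reduced homology is free and lies on one diagonal. Up to sign, twice the
first differential of this spectral sequence is the connecting map in the exact
sequence of reduced and unreduced homology; see~\cite[Remark~2.2]{Cheng}, which
builds on~\cite{ILM,Naot}. To obtain Theorem~\ref{thm:main} in this way, one
combines this identity with the splitting of $\CalH_{\Z_2}(L)$ into two reduced
copies, the collapse of the spectral sequence, and the absence of torsion in the
homology to which it converges.

Of all these ingredients we keep only the last one, which is reproved in a
paragraph as Lemma~\ref{lem:colors}. The others are replaced by expanding a tensor
product of factors $X+\frac12$ to first order. This yields a more precise
statement.

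\begin{thm}\label{thm:local}
Let $L$ be a link, $p$ a prime, and $(i,j)$ a bidegree such that
\begin{equation}\label{eq:vanishing}
\CalH^{i-1,\ell}_{\Z_p}(L)=0\ \text{ for }\ell<j-2,\qquad
\CalH^{i,\ell}_{\Z_p}(L)=0\ \text{ for }\ell>j+2.
\end{equation}
Then every element of $\CalH^{i,j}(L)$ whose order is a power of $p$ is
annihilated by $2$.
\end{thm}

\begin{cor}\label{cor:thin}
Suppose that, in homological degrees $i-1$ and $i$, the homology
$\CalH_{\Z_p}(L)$ lies on the same two adjacent diagonals. Then the $p$-primary
torsion of $\CalH^{i,*}(L)$ is annihilated by $2$. In particular, it is trivial
when $p$ is odd.
\end{cor}

Theorem~\ref{thm:main} is the case $p=2$ of this corollary, applied to every $i$.
The case of odd $p$ gives the result on odd torsion mentioned above.

\begin{rem}
Chandler, Lowrance, Sazdanovi\'c and Summers~\cite{CLSS} proved an earlier local
version of Theorem~\ref{thm:main}. They assume thinness over every $\Z_p$ in a
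range $i_1\le i\le i_2$, the absence of torsion in degree $i_1$, and two more
conditions in degrees $i_1-1$ and $i_1$. They conclude that all torsion in the
range has order $2$. By Corollary~\ref{cor:thin}, the last two conditions can be
dropped.
\end{rem}

Section~\ref{sec:ingredients} recalls the complexes of Khovanov and Lee. That
these are complexes is the only fact from link homology that our proofs take for
granted. In Section~\ref{sec:lattices} we compare the two lattices and prove
Theorem~\ref{thm:local} and its corollary, assuming Lemma~\ref{lem:colors}. That
lemma is proved in Section~\ref{sec:lemma-proof}.

\section{Ingredients and definitions}\label{sec:ingredients}
Nothing in this section is new.

\subsection{Algebraic preliminaries}\label{sec:algebra}
Let $K$ be a finitely generated cochain complex of free abelian groups and $p$ a
prime. Since
$H^n(K;\Z_p)\simeq (H^n(K)\otimes\Z_p)\oplus\Tor(H^{n+1}(K),\Z_p)$, we have
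\begin{equation}\label{eq:uct}
H^n(K;\Z_p)=0\iff
\begin{cases}
H^n(K)\text{ is finite of order prime to $p$, and}\\
H^{n+1}(K)\text{ has no $p$-torsion.}
\end{cases}
\end{equation}
Suppose that $K$ has a finite filtration by subcomplexes whose successive
quotients are free and have $H^n(\,\cdot\,;\Z_p)=0$. Then $H^n(K;\Z_p)=0$, by the
long exact sequence and induction.

\subsection{Khovanov complex}
A {\em state} of $D$ is a choice of one of the two resolutions, positive or
negative, at each crossing. It turns $D$ into a family of disjoint circles. The
group $\CalC$ is freely generated by the states with each circle labeled $1$ or
$X$. We regard such a generator as the tensor product of its labels. Its
homological degree $i$ is the number of negative resolutions, and its second
degree is
\[
j=i+\#\{\text{labels }1\}-\#\{\text{labels }X\},
\]
both up to shifts that depend only on $D$. From now on, {\em degree} without an
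adjective means the second degree.

Changing one resolution from positive to negative either merges two circles or
splits one. In particular, all degrees in $\CalC$ have the same parity, and we
consider degrees of that parity only. The differential $d$ is the sum over all
such changes, with signs that depend only on the two states, of the maps
\begin{equation}\label{eq:khovanov}
\begin{gathered}
m(1\otimes1)=1,\qquad m(1\otimes X)=m(X\otimes1)=X,\qquad m(X\otimes X)=0,\\
\Delta(1)=1\otimes X+X\otimes1,\qquad\Delta(X)=X\otimes X,
\end{gathered}
\end{equation}
applied to the circles that merge or split~\cite{Kh-Jones}.

\subsection{Lee complex and its lattice}\label{sec:lee}
Put $V=\CalC\otimes\Q$. We write $v_\ell$ for the component of degree $\ell$ of
$v\in V$, and $V_{\ge\ell}$ for the span of the generators of degree at least
$\ell$. Define $\partial:V\to V$ in the same way as $d$, with two of the
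formulas~\eqref{eq:khovanov} replaced by
\begin{equation}\label{eq:lee}
m(X\otimes X)=\tfrac14\cdot1,\qquad\Delta(X)=X\otimes X+\tfrac14\cdot1\otimes1.
\end{equation}
Thus $\partial=d+\frac14\Phi$, where $\Phi$ is Lee's map of bidegree $(1,4)$. Lee
showed that $\Phi^2=0$ and $d\Phi+\Phi d=0$~\cite[Section~4]{Lee}, so
$\partial^2=0$. Each $V_{\ge\ell}$ is a subcomplex of $(V,\partial)$. In this
normalization, Lee's basis is
\[
a=X+\tfrac12,\qquad b=X-\tfrac12,
\]
and the modified maps take the form
\begin{equation}\label{eq:ab}
\begin{gathered}
m(a\otimes a)=a,\qquad m(b\otimes b)=-b,\qquad m(a\otimes b)=m(b\otimes a)=0,\\
\Delta(a)=a\otimes a,\qquad\Delta(b)=b\otimes b.
\end{gathered}
\end{equation}

\begin{defin}
Let $\Lambda\subset V$ be the $\Z$-span of the states with each circle labeled
$a$ or $b$. By~\eqref{eq:ab}, it is a subcomplex of $(V,\partial)$. Put
$\Lambda_{\ge\ell}=\Lambda\cap V_{\ge\ell}$.
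\end{defin}

Mark a point of $D$ away from the crossings. Let $P:V\to V$ multiply the label of
the marked circle by $a$, using the modified $m$. Multiplication by $X$ sends $1$
to $X$ and $X$ to $\frac14\cdot1$, so
\begin{equation}\label{eq:P}
P=\tfrac12\,\mathrm{id}+(\text{a map of degree }-2)+(\text{a map of degree }2).
\end{equation}

\begin{lem}\label{lem:colors}
The homology of $(\Lambda,\partial)$ is torsion-free, and $P$ restricts to a chain
map $\Lambda\to\Lambda$.
\end{lem}

The proof is given in Section~\ref{sec:lemma-proof}.

\begin{rem}
Written in the basis $1,a$, the complex $\Lambda$ is the filtered Bar-Natan
complex over $\Z$. The change of variable that relates it to Lee's complex is
standard, see~\cite{Kh-Frobenius,MTV}. What we exploit is the position of
$\Lambda$ relative to the Khovanov lattice $\CalC$ inside $V$.
\end{rem}

\section{Relations between two lattices in the Lee complex}\label{sec:lattices}
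\subsection{Comparison of $\CalC$ and $\Lambda$}
The two lattices agree to leading order, and at the next order they differ only
by halves.

\begin{lem}\label{lem:lattices}
For every degree $j$, the following hold.
\begin{enumerate}
\item The map $u\mapsto u_j$ identifies
$(\Lambda_{\ge j}/\Lambda_{\ge j+2},\partial)$ with $(\CalC^{*,j},d)$.
\item If $u\in\Lambda_{\ge j-2}$, then $2u_j\in\CalC$.
\item If $c\in\CalC^{*,j}$, then $2c\in\Lambda+V_{\ge j+4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $a-b=1$, the pairs $a,b$ and $1,a$ have the same $\Z$-span. Substituting
$X+\frac12$ for every label $X$ therefore gives an isomorphism of groups
$E:\CalC\to\Lambda$. For $c\in\CalC$ of degree $\ell$, expanding the tensor
products gives
\[
E(c)\equiv c+\tfrac12\nu(c)\pmod{V_{\ge\ell+4}},
\]
where $\nu(c)\in\CalC$ has degree $\ell+2$. (This $\nu$ is the map
of~\cite{Sh-torsion} that replaces one $X$ by $1$ in all possible ways. We need
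only that it has integer coefficients.)

As $E$ preserves the lowest non-zero component of a chain,
$\Lambda_{\ge j}=E(\CalC\cap V_{\ge j})$. This proves (1), because
$(\partial u)_j=d(u_j)$ for $u\in V_{\ge j}$. In (2), write $u=E(c)$ with
$c\in\CalC\cap V_{\ge j-2}$; then $2u_j=2c_j+\nu(c_{j-2})$. In (3), we have
$2c\equiv E(2c-\nu(c))$ modulo $V_{\ge j+4}$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:lattices}(1), the complex $\Lambda_{\ge j+4}$ is filtered with
quotients $\CalC^{*,\ell}$, $\ell>j+2$, and $\Lambda/\Lambda_{\ge j-2}$ is
filtered with quotients $\CalC^{*,\ell}$, $\ell<j-2$. So~\eqref{eq:vanishing} and
Section~\ref{sec:algebra} give
\begin{equation}\label{eq:tails}
H^i(\Lambda_{\ge j+4};\Z_p)=0,\qquad
H^{i-1}(\Lambda/\Lambda_{\ge j-2};\Z_p)=0.
\end{equation}
In the exact sequence
\[
H^i(\Lambda_{\ge j+4})\longrightarrow H^i(\Lambda)\longrightarrow
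H^i(\Lambda/\Lambda_{\ge j+4})\longrightarrow H^{i+1}(\Lambda_{\ge j+4}),
\]
the first group is finite and the last has no $p$-torsion, by~\eqref{eq:uct}. The
second is torsion-free by Lemma~\ref{lem:colors}. Hence the first map is zero,
and $H^i(\Lambda/\Lambda_{\ge j+4})$ has no $p$-torsion.

Let $z\in\CalC^{i,j}$ be a $d$-cycle whose class has order a power of $p$. Since
$\partial-d$ has degree $4$, the map $c\mapsto2c$ is a chain map from
$(\CalC^{*,j},d)$ to $(V/V_{\ge j+4},\partial)$. By Lemma~\ref{lem:lattices}(3),
it takes values in the subcomplex $\Lambda/\Lambda_{\ge j+4}$, where the image of
$z$ must then be a boundary. That is,
\[
\partial w=2z+r\qquad\text{for some }w\in\Lambda^{i-1}\text{ and }
r\in V_{\ge j+4}.
\]
Apply $P$. By Lemma~\ref{lem:colors} and~\eqref{eq:P}, the chain
$Pw\in\Lambda^{i-1}$ satisfies
\[
\partial Pw=P(2z+r)\in\Lambda_{\ge j-2},\qquad(\partial Pw)_j=z.
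\]
So $Pw$ represents a class in $H^{i-1}(\Lambda/\Lambda_{\ge j-2})$. This group
has finite order $N$ prime to $p$, by~\eqref{eq:tails} and~\eqref{eq:uct}. Hence
$NPw$ differs by a boundary from some $u\in\Lambda_{\ge j-2}$, and
$\partial u=N\partial Pw$. Since $u_{j-4}=0$, the component of degree $j$ of this
equation is
\[
d(u_j)=Nz.
\]
By Lemma~\ref{lem:lattices}(2), the chain $2u_j$ has integer coefficients. Thus
$2N[z]=0$ in $\CalH^{i,j}(L)$, and $2[z]=0$ because $N$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin} and Theorem~\ref{thm:main}]
Suppose that $\CalH^{i,j}(L)$ has non-trivial $p$-torsion. By~\eqref{eq:uct},
both $\CalH^{i-1,j}_{\Z_p}(L)$ and $\CalH^{i,j}_{\Z_p}(L)$ are non-zero. The two
diagonals are therefore the ones through $(i-1,j)$ and $(i,j)$. They meet
homological degree $i-1$ in degrees $j-2$ and $j$, and homological degree $i$ in
degrees $j$ and $j+2$. So~\eqref{eq:vanishing} holds, and
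Theorem~\ref{thm:local} gives the corollary. For a $\Z_2$H-thin link, it follows
that $2$ annihilates all the $2$-primary torsion of $\CalH(L)$, which is
Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Lemma~\ref{lem:colors}}\label{sec:lemma-proof}
The lemma is a known integer form of Lee's degeneration theorem~\cite{Lee},
compare~\cite{MTV} and~\cite[Section~2]{Schuetz}. The argument below is that of
Wehrli~\cite{Wehrli} and of Bar-Natan and Morrison~\cite{BN-M}.

Cut $D$ at its crossings into {\em edges}; a component without crossings counts
as one edge. A state labeled by $a$ and $b$ colors each edge with the label of
the circle that contains it. By~\eqref{eq:ab}, $\partial$ preserves this
coloring. So $\Lambda$ is a direct sum of subcomplexes, one for each coloring of
the edges. Since $m(a\otimes a)=a$ and $m(a\otimes b)=0$, the map $P$ is the
projection onto the summands in which the marked edge has color $a$. It is
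therefore a chain map $\Lambda\to\Lambda$.

Now fix a coloring. A generator of its summand is obtained by choosing,
independently at each crossing, a resolution that joins only edges of equal
color. Both resolutions of a crossing qualify exactly when the four edge ends
there have the same color. If there is no such crossing, the summand has at most
one generator, and its homology is $0$ or $\Z$. If there is such a crossing, the
summand is the cone of the part of $\partial$ that changes the resolution there.
By~\eqref{eq:ab}, this map is a bijection on generators up to signs, so the
summand is acyclic. In either case the homology is torsion-free.\qed

\raggedright
\begin{thebibliography}{CLSS}
\bibitem[BM]{BN-M}
D.~Bar-Natan and K.~Morrison, {\sl The Karoubi envelope and Lee's degeneration of
Khovanov homology}, Algebr. Geom. Topol. {\bf 6} (2006), 1459--1469;
arXiv:math/0606542.

\bibitem[CLSS]{CLSS}
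A.~Chandler, A.~Lowrance, R.~Sazdanovi\'c, and V.~Summers, {\sl Torsion in thin
regions of Khovanov homology}, Canad. J. Math. {\bf 74} (2022); arXiv:1903.05760.

\bibitem[Ch]{Cheng}
Z.~Cheng, {\sl Khovanov torsion detects the unknot}, arXiv:2612.46750.

\bibitem[ILM]{ILM}
D.~Iltgen, L.~Lewark, and L.~Marino, {\sl Khovanov homology and rational
unknotting}, arXiv:2110.15107.

\bibitem[Kh1]{Kh-Jones}
M.~Khovanov, {\sl A categorification of the Jones polynomial}, Duke Math. J.
{\bf 101} (2000), 359--426; arXiv:math/9908171.

\bibitem[Kh2]{Kh-Frobenius}
M.~Khovanov, {\sl Link homology and Frobenius extensions}, Fund. Math. {\bf 190}
(2006), 179--190; arXiv:math/0411447.

\bibitem[L]{Lee}
E.~S.~Lee, {\sl An endomorphism of the Khovanov invariant}, Adv. Math. {\bf 197}
(2005), 554--586; arXiv:math/0210213.

\bibitem[MTV]{MTV}
M.~Mackaay, P.~Turner, and P.~Vaz, {\sl A remark on Rasmussen's invariant of
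knots}, J. Knot Theory Ramifications {\bf 16} (2007), 333--344;
arXiv:math/0509692.

\bibitem[N]{Naot}
G.~Naot, {\sl The universal Khovanov link homology theory}, Algebr. Geom. Topol.
{\bf 6} (2006), 1863--1892.

\bibitem[Sc]{Schuetz}
D.~Sch\"utz, {\sl On an integral version of the Rasmussen invariant},
arXiv:2202.00445.

\bibitem[Sh1]{Sh-torsion}
A.~Shumakovitch, {\sl Torsion of Khovanov homology}, Fund. Math. {\bf 225}
(2014), 343--364; arXiv:math/0405474.

\bibitem[Sh2]{Sh-thin}
A.~Shumakovitch, {\sl Torsion in Khovanov homology of homologically thin knots},
arXiv:1806.05168.

\bibitem[T]{Turner}
P.~Turner, {\sl Calculating Bar-Natan's characteristic two Khovanov homology},
J. Knot Theory Ramifications {\bf 15} (2006), 1335--1356; arXiv:math/0411225.

\bibitem[W]{Wehrli}
S.~Wehrli, {\sl A spanning tree model for Khovanov homology}, J. Knot Theory
Ramifications {\bf 17} (2008), 1561--1574; arXiv:math/0409328.
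\end{thebibliography}
\end{document}
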